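\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bmo}{\mathsf{bmo}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\at}{\mathrm{at}}

\begin{document}

\title[Short proofs of atomic decomposition and interpolation]
{Short proofs of atomic decomposition and interpolation for Hardy spaces of noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short constructive proof of the atomic decomposition of the noncommutative martingale Hardy space $\h_1$, a theorem of Bekjan, Chen, Perrin and Yin. The proof consists of a linearity argument and one algebraic identity. It gives the best constants: $\sqrt2$ for martingales starting at zero and $3/2$ in general, where the value $\sqrt2$ originally stated fails. We also shorten the proof of the interpolation theorem between $\bmo$ and $\h_1$.
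\end{abstract}

\maketitle

\section*{Introduction}

An atomic decomposition reduces questions about a Hardy space to questions about very simple elements. For a filtration $(\mathcal F_n)$ on a probability space $(\Omega,\mu)$, these are the functions $a$ with $\mathbb E(a|\mathcal F_n)=0$ which vanish off a set $A\in\mathcal F_n$ and satisfy $\|a\|_2\le\mu(A)^{-1/2}$. The method goes back to Coifman \cite{C} and, for martingales, to Herz \cite{H1}. Weisz \cite{W} showed by means of stopping times that such atoms generate the conditioned Hardy space $\h_1$ of any filtration.

Bekjan, Chen, Perrin and Yin \cite{BCPY} extended this theorem to noncommutative martingales. They computed the dual of the atomic space and invoked the $\h_1$--$\bmo$ duality of Junge and Mei \cite{JM} and Perrin \cite{P}. Hong and Mei \cite{HM} treated other classes of atoms, also by duality. The simplest earlier proof known to us, and the closest to ours, is the constructive one of Chen, Randrianantoanina and Xu \cite{CRX}. It has three stages. A martingale is first factorized as an \emph{algebraic atom}, whose size is controlled by a trace inequality from \cite{BCPY}. This is split into \emph{crude atoms}. Each crude atom is then cut into atoms along a geometric partition of a spectrum, with ratio tending to $1$.

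We keep the starting point of \cite{CRX}, which is to divide the martingale differences by an increasing predictable sequence $(w_n)$ and to expand that sequence into its increments. Such weights come from Herz \cite{H2} and from the proofs of Fefferman's inequality in \cite{G,PX}. Two observations replace the rest of the argument.
\begin{enumerate}[{\rm (a)}]
\item The three quantities in the required estimate are linear in the weight. It therefore suffices to consider a weight which jumps once, from $0$ to a projection. For this weight the estimate is the definition of an atom.
\item If $s_n$ denotes the conditioned square function, the weight $w_n=s_n+s_{n-1}$ satisfies $s_n^2-s_{n-1}^2=w_ns_n-s_{n-1}w_n$. Hence the scalar formula $(s_n^2-s_{n-1}^2)/w_n=s_n-s_{n-1}$ remains exact under the trace.
\end{enumerate}
Thus we need no duality, factorization, intermediate class of atoms or trace inequality. The only tools are the spectral theorem, the Cauchy--Schwarz inequality and the operator monotonicity of the square root.

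The proof also gives the best constants, and here the original statement needs a correction. Theorem 2.4 of \cite{BCPY} asserts that $\|x\|_{\h_1^{c,\at}}\le\sqrt2\,\|x\|_{\h_1^c}$ for every $x$. We prove this when the first term $x_1$ vanishes. Without that assumption it is false, already for commutative martingales, and the best constant is $3/2$. The same correction concerns the case $p=1$ of Theorem 3.10 in the arXiv version of \cite{CRX}. The equalities of spaces in these papers are not affected.

The second main theorem of \cite{BCPY} is the identity $(\bmo^c,\h_1^c)_{1/p}=\h_p^c$, a conditioned version of a theorem of Musat \cite{M}; see \cite{R} for later extensions. It is proved there with an equivalent quasinorm on $\h_p^c$ and three applications of Wolff's theorem. We use neither. By a known abstract lemma, the scale between a space and its dual is symmetric about $L_2$. Only the couple $(L_2,\h_1^c)$ remains, and observation (a) applies to it directly.

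Section 1 fixes the notation. Section 2 contains the whole proof of the atomic decomposition. In Section 3 we deduce the $\h_1$--$\bmo$ duality and show that the constants are optimal. Section 4 deals with interpolation.

\section{Preliminaries and notations}

Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. Let $(\M_n)_{n\ge1}$ be an increasing sequence of von Neumann subalgebras whose union $\A$ is w$^*$-dense, and let $\E_n$ be the trace preserving conditional expectation onto $\M_n$. We put $\E_0=\E_1$. For $x\in L_1(\M)$ and $n\ge1$ we write $x_n=\E_n(x)$ and $dx_n=x_n-x_{n-1}$, where $x_0=0$. Thus $\A$ is the space of finite bounded martingales. For $x\in L_2(\M)$ set
\[
s_{c,n}(x)=\Big(\sum_{k=1}^n\E_{k-1}|dx_k|^2\Big)^{1/2},\qquad
s_c(x)=\Big(\sum_{k\ge1}\E_{k-1}|dx_k|^2\Big)^{1/2}.
\]
For $1\le p<\infty$, the space $\h_p^c$ is the completion of $\A$ for the norm $\|s_c(x)\|_p$. As usual it is regarded as a continuously embedded subspace of $L_1(\M)$; the Appendix justifies this directly for $p=1$. We have $\h_2^c=L_2(\M)\subset\h_1^c$, and $\|x\|_{\h_1^c}=\tau(s_c(x))$ for $x\in L_2(\M)$.

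The row space $\h_p^r$ is obtained by taking adjoints. The diagonal space $\h_p^d$ consists of the martingales with $(dx_n)\in\ell_p(L_p(\M))$. With the usual sum and intersection norms,
\[
\h_p=\h_p^d+\h_p^c+\h_p^r\quad(1\le p<2),\qquad
\h_p=\h_p^d\cap\h_p^c\cap\h_p^r\quad(2\le p<\infty).
\]

Given $x\in\M_N$ and $\varepsilon>0$, we shall write
\begin{equation}\label{eq:sn}
s_n=\big(\varepsilon^2+s_{c,n}(x)^2\big)^{1/2},\qquad 1\le n\le N.
\end{equation}
These operators are invertible. For $n\ge2$ we have $s_n\in\M_{n-1}$ and $s_n^2-s_{n-1}^2=\E_{n-1}|dx_n|^2$. For $0<r\le2$ the sequence $(s_n^r)$ is increasing, because $t\mapsto t^{r/2}$ is operator monotone.

\section{Atomic decompositions}

The following definitions are those of \cite{BCPY}.

\begin{definition}
A $(1,2)_c$-atom is an element $a\in L_2(\M)$ such that, for some $n\ge1$ and some nonzero projection $e\in\M_n$,
\[
\E_n(a)=0,\qquad ae=a,\qquad\|a\|_2\le\tau(e)^{-1/2}.
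\]
The space $\h_1^{c,\at}$ consists of the sums $x=\sum_k\lambda_ka_k$ in $L_1(\M)$, where $\sum_k|\lambda_k|<\infty$ and each $a_k$ is a $(1,2)_c$-atom or lies in the unit ball of $L_1(\M_1)$. The norm of $x$ is the infimum of $\sum_k|\lambda_k|$. The space $\h_1^{r,\at}$ is defined with $ea=a$ in place of $ae=a$.
\end{definition}

Being a quotient of an $\ell_1$-space, $\h_1^{c,\at}$ is complete. One inclusion is standard.

\begin{proposition}\label{pr:easy}
We have $\h_1^{c,\at}\subset\h_1^c$ contractively.
\end{proposition}

\begin{proof}
Let $a$ be an atom associated with $n$ and $e$. Then $da_k=0$ for $k\le n$ and $da_k=da_ke$ for $k>n$. So $s_c(a)=s_c(a)e$, and $\tau(s_c(a))\le\|a\|_2\,\tau(e)^{1/2}\le1$. On $L_1(\M_1)$ the norms of $\h_1^c$ and $L_1$ agree.
\end{proof}

\begin{theorem}\label{th:atomic}
We have $\h_1^c=\h_1^{c,\at}$, and
\[
\|x\|_{\h_1^c}\le\|x\|_{\h_1^{c,\at}}\le\tfrac32\,\|x\|_{\h_1^c}.
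\]
If $x_1=0$, then $\frac32$ can be replaced by $\sqrt2$. The same holds for the row spaces.
\end{theorem}

Fix $N\ge2$. A \emph{weight} is a sequence $0\le w_2\le\dots\le w_N$ with $w_n\in\M_{n-1}$. It is \emph{elementary} if, for some $2\le m\le N$ and some nonzero projection $e\in\M_{m-1}$, we have $w_n=0$ for $n<m$ and $w_n=e$ for $n\ge m$.

\begin{lemma}\label{le:weight}
Let $u\in\M_N$. For a weight $w$ put
\[
T(w)=\sum_{n=2}^Ndu_n\,w_n,\qquad Q(w)=\sum_{n=2}^N\tau\big(|du_n|^2w_n\big).
\]
Then $\|T(w)\|_{\h_1^{c,\at}}\le\big(Q(w)\,\tau(w_N)\big)^{1/2}$.
\end{lemma}

\begin{proof}
If $w$ is elementary, then $T(w)=(u-u_{m-1})e$, and $\|T(w)\|_2^2=Q(w)$ by the orthogonality of martingale differences. So $T(w)$ is $(Q(w)\tau(w_N))^{1/2}$ times an atom.

By binary expansion on $[0,1]$, every positive $b\in\M_{m-1}$ has the form $\|b\|_\infty\sum_{k\ge1}2^{-k}e_k$, where the $e_k$ are spectral projections of $b$. Apply this to the increments $w_m-w_{m-1}$ of a general weight, with $w_1=0$. We get $w=\sum_jt_jw^{(j)}$, where the $w^{(j)}$ are elementary, $t_j\ge0$ and $\sum_jt_j<\infty$. Hence $T(w)=\sum_jt_jT(w^{(j)})$ is an atomic decomposition, which even converges in the norm of $\M$. By the Cauchy--Schwarz inequality and linearity, the sum of its coefficients is
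\[
\sum_jt_j\big(Q(w^{(j)})\,\tau(w^{(j)}_N)\big)^{1/2}\le\big(Q(w)\,\tau(w_N)\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:atomic}]
Let $x\in\M_N$ and let $s_n$ be given by \eqref{eq:sn}. We apply the lemma with
\[
w_n=s_n+s_{n-1},\qquad u=\sum_{n=2}^Ndx_n\,w_n^{-1}.
\]
Then $T(w)=x-x_1$ and $\tau(w_N)\le2\tau(s_N)$. Since
\[
\E_{n-1}|dx_n|^2=s_n^2-s_{n-1}^2=w_ns_n-s_{n-1}w_n,
\]
we have
\[
Q(w)=\sum_{n=2}^N\tau\big(w_n^{-1}\E_{n-1}|dx_n|^2\big)=\sum_{n=2}^N\tau(s_n-s_{n-1})=\tau(s_N)-\tau(s_1).
\]
Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:main}
\|x\|_{\h_1^{c,\at}}\le\|x_1\|_1+\Big(2\,\|x\|_{\h_1^c}\big(\|x\|_{\h_1^c}-\|x_1\|_1\big)\Big)^{1/2}.
\end{equation}
The right side equals $\sqrt2\,\|x\|_{\h_1^c}$ if $x_1=0$. It never exceeds $\frac32\|x\|_{\h_1^c}$, because $\sqrt{2\alpha\beta}\le\frac\alpha2+\beta$. As $\A$ is dense in $\h_1^c$ and $\h_1^{c,\at}$ is complete, \eqref{eq:main} extends to all $x\in\h_1^c$. Proposition \ref{pr:easy} gives the other inequality, and the row case follows by taking adjoints.
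\end{proof}

Now equip $\h_1^{\at}=\h_1^d+\h_1^{c,\at}+\h_1^{r,\at}$ with the sum norm.

\begin{theorem}\label{th:mixed}
We have $\h_1=\h_1^{\at}$ and $\|x\|_{\h_1}\le\|x\|_{\h_1^{\at}}\le\frac32\|x\|_{\h_1}$. If $x_1=0$, then $\frac32$ can be replaced by $\sqrt2$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:atomic} to the column and row parts of $x$. If $x_1=0$, all three parts may be assumed to start at zero, since $z\mapsto z-z_1$ is contractive on $\h_1^d$, $\h_1^c$ and $\h_1^r$.
\end{proof}

The Hardy space $\HH_1$ of \cite{PX} coincides with $\h_1$ by the Davis decomposition \cite{JM,P}. As in \cite{BCPY}, it follows that $\HH_1=\h_1^{\at}$.

\section{Duality and the best constants}

Let $\bmo^c$ be the space of all $y\in L_2(\M)$ for which
\[
\|y\|_{\bmo^c}=\max\Big(\|y_1\|_\infty,\ \sup_{n\ge1}\big\|\E_n|y-y_n|^2\big\|_\infty^{1/2}\Big)
\]
is finite. Define $\bmo^r$ by taking adjoints, and put $\bmo=\h_\infty^d\cap\bmo^c\cap\bmo^r$. As observed in \cite{BCPY}, every $y\in L_2(\M)$ satisfies
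\begin{equation}\label{eq:test}
\|y\|_{\bmo^c}=\sup_a|\tau(y^*a)|,
\end{equation}
where $a$ runs over the $(1,2)_c$-atoms and the elements of $\M_1$ with $\|a\|_1\le1$. Indeed, the latter elements give $\|y_1\|_\infty$. The atoms associated with $n$ and $e$ form the ball of radius $\tau(e)^{-1/2}$ in the range of the orthogonal projection $z\mapsto(z-z_n)e$, so they give
\[
\tau(e)^{-1/2}\,\tau\big(e\,\E_n|y-y_n|^2\big)^{1/2}.
\]
The supremum over $e$ is $\|\E_n|y-y_n|^2\|_\infty^{1/2}$, as one sees by taking spectral projections.

If $y$ is bounded, we may pair it term by term with any atomic decomposition. Thus
\begin{equation}\label{eq:pair}
|\tau(y^*x)|\le\|y\|_{\bmo^c}\|x\|_{\h_1^{c,\at}},\qquad y\in\M,\ x\in\h_1^{c,\at}.
\end{equation}
The duality theorem of \cite{JM,P} is now a consequence of Section 2.

\begin{corollary}\label{co:dual}
The continuous linear functionals on $\h_1^c$ are exactly those given on $L_2(\M)$ by $\varphi_y(x)=\tau(y^*x)$ with $y\in\bmo^c$. Moreover, $\|y\|_{\bmo^c}\le\|\varphi_y\|\le\frac32\|y\|_{\bmo^c}$.
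\end{corollary}

\begin{proof}
A continuous functional is given on $L_2(\M)$ by some $y\in L_2(\M)$, and $\|y\|_{\bmo^c}\le\|\varphi_y\|$ by \eqref{eq:test} and Proposition \ref{pr:easy}. Conversely, let $y\in\bmo^c$ and $x\in\A$. The decompositions of $x$ constructed in Section 2 converge in $\M$, so they can be paired with $y$ term by term. This gives $|\tau(y^*x)|\le\frac32\|y\|_{\bmo^c}\|x\|_{\h_1^c}$.
\end{proof}

\begin{proposition}\label{pr:sharp}
The constants $\frac32$ and $\sqrt2$ in Theorems \ref{th:atomic} and \ref{th:mixed} are the best universal constants, even for commutative martingales.
\end{proposition}

\begin{proof}
Let $0<\alpha,\delta<1$, $\rho=1-\delta$ and $b=1+\alpha\delta$, so that $b\rho<1$. Let $\nu$ be a random positive integer with $\mathbb P(\nu\ge n)=\rho^{n-1}$, and let $(r_n)_{n\ge1}$ be a Rademacher sequence independent of $\nu$. Let $\M_n$ be generated by $\min(\nu,n)$ and $r_1,\dots,r_{n-1}$. Then $g_n=r_n1_{\{\nu\ge n\}}$ belongs to $\M_{n+1}$ and $\E_n(g_n)=0$. Put
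\[
x=1+\sqrt{b^2-1}\,\sum_{n=1}^Nb^{n-1}g_n,\qquad y=1+\sqrt\delta\,\sum_{n=1}^Ng_n.
\]
We have $s_c(x)=b^{\min(\nu,N)}$, whence $\|x\|_{\h_1^c}\le\mathbb E\,b^\nu=b\delta/(1-b\rho)$. Also $\E_m|y-y_m|^2\le\delta\sum_{n\ge m}\rho^{n-m}=1$, so $\|y\|_{\bmo^c}=1$. By \eqref{eq:pair},
\[
\|x\|_{\h_1^{c,\at}}\ge\tau(yx)=1+\sqrt{\delta(b^2-1)}\,\sum_{n=1}^N(b\rho)^{n-1}.
\]
Letting $N\to\infty$, we see that a constant valid for all martingales is at least
\[
\frac{1-b\rho}{b\delta}+\frac{\sqrt{\delta(b^2-1)}}{b\delta}.
\]
As $\delta\to0$ this tends to $1-\alpha+\sqrt{2\alpha}$, which equals $\frac32$ for $\alpha=\frac12$.

The martingale $x-1$ starts at zero and satisfies $s_c(x-1)\le s_c(x)$. For it, the same computation gives the lower bound $\sqrt{2\alpha}$, and we let $\alpha\to1$.

Finally, $y$ is real and $\|dy_n\|_\infty\le1$ for all $n$. Hence $|\tau(yz)|\le\|z\|_{\h_1^{\at}}$ for all $z$. Since $\|z\|_{\h_1}\le\|z\|_{\h_1^c}$, both lower bounds also apply to Theorem \ref{th:mixed}.
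\end{proof}

For the related fact that $\sqrt2$ is optimal in Fefferman's inequality for continuous martingales, see Os\c{e}kowski \cite{O}.

\section{Interpolation of $\h_p$ spaces}

\begin{theorem}\label{th:interp}
For $1<p<\infty$ we have $(\bmo^c,\h_1^c)_{1/p}=\h_p^c$ with equivalent norms.
\end{theorem}

We use that noncommutative $L_p$-spaces form a complex interpolation scale. We also use the following results of Junge \cite{J} and Junge and Xu \cite{JX}, which are quoted in \cite{BCPY} as well.
\begin{enumerate}[{\rm (M1)}]
\item There are a semifinite von Neumann algebra $\mathcal N$ and a linear map $U$ on $\A$ such that $\|Ux\|_{L_p(\mathcal N)}=\|x\|_{\h_p^c}$ for all $1\le p<\infty$.
\item For $1<p<\infty$ and $\frac1p+\frac1{p'}=1$, the trace identifies the dual of $\h_p^c$ with $\h_{p'}^c$, and $\h_p=L_p(\M)$, both with equivalent norms.
\end{enumerate}
We write $E'$ for the antidual of a Banach space $E$. From the general theory of a compatible couple $(A_0,A_1)$ we need three facts.
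\begin{enumerate}[{\rm (C1)}]
\item Finite sums $\sum_jf_j(z)a_j$, with scalar $f_j$ and $a_j\in A_0\cap A_1$, are dense in Calder\'on's space $\mathcal F(A_0,A_1)$ of analytic functions on the strip. Hence $A_0\cap A_1$ is dense in $(A_0,A_1)_\theta$, and the latter space is unchanged when each $A_j$ is replaced by the closure of $A_0\cap A_1$ in it \cite[4.2.2, 4.2.3]{BL}.
\item If $A_0\cap A_1$ is dense in $A_0$ and $A_1$, then $(A_0',A_1')_\theta$ is isometrically contained in $((A_0,A_1)_\theta)'$, with equality if $A_0$ is reflexive (\cite[4.5.1, 4.5.2]{BL} and \cite{B}).
\item Let $A_0\subset A_1$ densely, and put $X_\theta=(A_0,A_1)_\theta$, $X_0=A_0$, $X_1=A_1$. Then $(X_\alpha,X_\beta)_\theta=X_{(1-\theta)\alpha+\theta\beta}$ for $0\le\alpha,\beta\le1$ \cite[4.6.1]{BL}.
\end{enumerate}

The first identity of the next lemma is known; see Pisier \cite{Pi}, Cobos and Schonbek \cite{CS}, and Watbled \cite{Wa}. We include its short proof.

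\begin{lemma}\label{le:reflect}
Let $H$ be a Hilbert space, continuously and densely embedded in a Banach space $A$, and regard $B=A'$ as a subspace of $H'=H$. Then, for $0<\theta<1$,
\[
(B,A)_{\frac12}=H,\qquad(B,A)_{\frac{1+\theta}2}=(H,A)_\theta,\qquad(B,A)_{\frac{1-\theta}2}=\big((H,A)_\theta\big)'.
\]
\end{lemma}

\begin{proof}
Since $B$ separates the points of $H$, it is dense in $H$, hence in $A$. Let $X=(B,A)_{1/2}$, and let $F\in\mathcal F(B,A)$ be a finite sum as in (C1). The bounded analytic function $\langle F(z),F(1-\bar z)\rangle$ has modulus at most $\|F\|_{\mathcal F}^2$ on the boundary of the strip. Therefore $\|F(\frac12)\|_H\le\|F\|_{\mathcal F}$, and $X\subset H$ contractively.

It follows that $\|y\|_{X'}\le\|y\|_H$ for $y\in B$. By (C2), $\|y\|_{X'}$ is the norm of $y$ in $(B',B)_{1/2}$. The closure of $B$ in $B'=A''$ is $A$, so this space is $(A,B)_{1/2}=X$ by (C1). Thus the norms of $X$ and $H$ agree on their common dense subspace $B$, and $X=H$.

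The other two identities follow from (C3), since $((H,A)_\theta)'=(H,B)_\theta$ by (C2).
\end{proof}

It remains to treat the couple $(L_2(\M),\h_1^c)$. We use the analytic function of \cite[Lemma 4.3]{BCPY} with an explicit weight, and estimate it by Lemma \ref{le:weight}.

\begin{lemma}\label{le:half}
If $0<\theta<1$ and $\frac1p=\frac{1+\theta}2$, then $(L_2(\M),\h_1^c)_\theta=\h_p^c$ with equivalent norms.
\end{lemma}

\begin{proof}
Write $\|\cdot\|_\theta$ for the interpolation norm. As $\A$ is dense in both spaces, it suffices to compare the norms of $x\in\M_N$. Interpolating the map $U$ of (M1) gives $\|x\|_{\h_p^c}\le\|x\|_\theta$.

For the converse, interpolation of the spaces $L_q(\M_1)$ gives $\|x_1\|_\theta\le\|x_1\|_p\le\|x\|_{\h_p^c}$. So we may assume that $x_1=0$ and $\|x\|_{\h_p^c}<1$. Choose $\varepsilon$ in \eqref{eq:sn} so that $\tau(s_N^p)\le1$, and let $\Delta_n=s_n-s_{n-1}\ge0$. Since $s_n^2-s_{n-1}^2=s_n\Delta_n+\Delta_ns_n-\Delta_n^2$ and $s_n^{p-1}\le s_N^{p-1}$, we have
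\[
K:=\sum_{n=2}^N\tau\big(s_n^{p-2}|dx_n|^2\big)\le2\sum_{n=2}^N\tau\big(s_n^{p-1}\Delta_n\big)\le2\tau(s_N^p)\le2.
\]
The $\M$-valued entire function
\[
f(z)=\sum_{n=2}^Ndx_n\,s_n^{\frac{p(1+z)}2-1}
\]
is bounded on the strip, $f(\theta)=x$, and $\|f(it)\|_2^2=K$. Apply Lemma \ref{le:weight} with $w_n=s_n^p$ and $du_n=dx_ns_n^{-1+ipt/2}$. Then $T(w)=f(1+it)$ and $Q(w)=K$, so $\|f(1+it)\|_{\h_1^c}\le\sqrt2$ by Proposition \ref{pr:easy}. Multiplying $f$ by $e^{\eta(z-\theta)^2}$ and letting $\eta\downarrow0$, we get $\|x\|_\theta\le\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:interp}]
Apply Lemma \ref{le:reflect} with $H=L_2(\M)$ and $A=\h_1^c$. By Corollary \ref{co:dual}, $B=\bmo^c$ with equivalent norms. The first identity is the case $p=2$. For $1<p<2$, the other two identities, Lemma \ref{le:half} and (M2) give
\[
(\bmo^c,\h_1^c)_{1/p}=\h_p^c,\qquad(\bmo^c,\h_1^c)_{1/p'}=(\h_p^c)'=\h_{p'}^c.\qedhere
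\]
\end{proof}

\begin{theorem}
For $1<p<\infty$ we have $(\bmo,\h_1)_{1/p}=\h_p$ with equivalent norms.
\end{theorem}

\begin{proof}
We take $H=L_2(\M)$ and $A=\h_1$, and first check that $B=\bmo$. An element of $B$ acts continuously on each of the three summands of $\h_1$, so it lies in $\bmo$. Conversely, let $y\in\bmo$. Then $y_N\in\M$ and $\|y_N\|_{\bmo}\le\|y\|_{\bmo}$. By \eqref{eq:pair}, its row version and Theorem \ref{th:mixed}, we have $|\tau(y_N^*x)|\le\frac32\|y\|_{\bmo}\|x\|_{\h_1}$. For $x\in L_2(\M)$ we may let $N\to\infty$, so $y\in B$.

Now let $\theta$ and $p$ be as in Lemma \ref{le:half}. That lemma also holds for the row spaces, by taking adjoints. It holds for the diagonal spaces because replacing each $a_n$ by its $n$-th martingale difference is a projection of $\ell_q(L_q(\M))$ onto $\h_q^d$ of norm at most $2$. Hence, using (M2) for the last equality,
\[
\h_p\subset(L_2(\M),\h_1)_\theta\subset(L_2(\M),L_1(\M))_\theta=L_p(\M)=\h_p.
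\]
Lemma \ref{le:reflect} and (M2) now give the result for all exponents.
\end{proof}

\begin{remark}
The version for the real method \cite[Theorem 4.8]{BCPY} is deduced there from Theorem \ref{th:interp} by reiteration. We have nothing to add to that step.
\end{remark}

\section*{Appendix}

The statement $\h_1^c=\h_1^{c,\at}$ presupposes that the completion $\h_1^c$ is a subspace of $L_1(\M)$. We check that this convention conceals no use of the duality theorem. The proofs of \eqref{eq:main} for $x\in\A$ and of \eqref{eq:pair} do not depend on it. Moreover, $\A$ is dense in $\h_1^{c,\at}$, because $\M_1$ is dense in $L_1(\M_1)$ and
\[
\|z\|_{\h_1^{c,\at}}\le\|z_1\|_1+\|z-z_1\|_2\le2\|z\|_2,\qquad z\in L_2(\M).
\]
To identify the completion with $\h_1^{c,\at}\subset L_1(\M)$, it is therefore enough to show directly that $\tau(s_c(x))\le\|x\|_{\h_1^{c,\at}}$ for $x\in\M_N$.

Let $s=s_N$ be as in \eqref{eq:sn}, and put
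\[
\sigma_k=(\E_{k-1}|dx_k|^2)^{1/2},\qquad y=\sum_{k=1}^Ndx_k\,\E_{k-1}(s^{-1})\in\M.
\]
The Kadison--Schwarz inequality gives
\[
\E_{k-1}|dy_k|^2=\big|\E_{k-1}(\sigma_ks^{-1})\big|^2\le\E_{k-1}(s^{-1}\sigma_k^2s^{-1}).
\]
Since $\sum_ks^{-1}\sigma_k^2s^{-1}\le1$, we get $\|y\|_{\bmo^c}\le1$. By \eqref{eq:pair},
\[
\|x\|_{\h_1^{c,\at}}\ge\tau(y^*x)=\tau\big(s^{-1}(s^2-\varepsilon^2)\big)\ge\tau(s)-\varepsilon,
\]
and it remains to let $\varepsilon\to0$.

\end{document}
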